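\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Infinite cohomology of arithmetic groups]{Infinite cohomology in and above the dimension of the building for arithmetic groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ have finite index in a noncocompact arithmetic group ${\bf G}(\OS)$ over a global function field of characteristic $p$, and let $k$ be the dimension of its building. Suppose that the torsion of $\Gamma$ is $p$-primary. We prove that $\HH^i(\Gamma;\F_p)$ is infinite exactly when $i\geq k$, provided that $\Gamma$ is residually $p$-finite, or $\bf G$ is quasi-split, or $\bf G$ is simply connected and the residue fields at $S$ are large. Without any hypothesis on $\Gamma$, the cohomology is infinite in infinitely many degrees.
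\end{abstract}

\maketitle

Fix a global function field $K$ of characteristic $p$ and a finite nonempty set $S$ of its places, with ring of $S$-integers $\OS$. For $v\in S$, write $K_v$ for the completion and $q_v$ for the order of its residue field.

Fix also a connected, absolutely almost simple $K$-group $\bf G$ of $K$-rank $r\geq1$. Its Weyl group relative to $K_v$ is denoted $W_v$. The group ${\bf G}(\OS)$ acts on a Euclidean building $X$ of dimension
$$k=\sum_{v\in S}{\rm rank}_{K_v}{\bf G}.$$
We say that a group has \emph{no $p'$-torsion} if each of its elements of finite order has order a power of $p$.

The subject begins with a theorem of Stuhler \cite{St} on ${\bf SL_2}$, where $k=|S|$.

\begin{theorem}\label{t:st}
If $\Gamma$ has finite index in ${\bf SL_2}(\OS)$ and has no $p'$-torsion, then $\HH^{k}(\Gamma;\F_p)$ is infinite.
\end{theorem}

Bux--K\"ohl--Witzel \cite{BKW} proved that ${\bf G}(\OS)$ is always of type $F_{k-1}$, so cohomology with finite coefficients is finite in degrees below $k$. Bux--Wortman \cite{BW} had shown that it is never of type $F_k$. Wortman \cite{W} then extended Theorem~\ref{t:st} to all $\bf G$, at the price of a stronger assumption on $\Gamma$.

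\begin{theorem}\label{t:w}
If $\Gamma$ has finite index in ${\bf G}(\OS)$ and is residually $p$-finite, then $\HH^k(\Gamma;\F_p)$ is infinite.
\end{theorem}

As far as we know, infinite mod $p$ cohomology in degrees above $k$ has been described only for groups of small rank. For ${\bf SL_2}$, the homology in those degrees is that of the cusp groups, by Serre \cite[II.2.9]{Se} when $|S|=1$ and by Alvarado--Bravo \cite{AB} in general. See also Knudson \cite{Kn}.

Our main theorem decides every degree, allows arbitrary finite coefficients, and restores Stuhler's hypothesis for a large class of groups.

\begin{theorem}\label{t:main}
Let $\Gamma$ have finite index in ${\bf G}(\OS)$ and have no $p'$-torsion. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Gamma$ is residually $p$-finite.
\item[(b)] $\bf G$ is quasi-split over $K$.
\item[(c)] $\bf G$ is simply connected, and $q_v\geq2|W_v|^2$ for each $v\in S$ such that the semisimple anisotropic kernel of $\bf G$ is $K_v$-isotropic.
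\end{enumerate}
Then for every nonzero finite $\F_p\Gamma$-module $Y$, the group $\HH^i(\Gamma;Y)$ is infinite if and only if $i\geq k$.
\end{theorem}

Case (a) contains Theorem~\ref{t:w}. Case (b) contains Theorem~\ref{t:st} and covers all Chevalley groups. For instance, every finite-index subgroup of ${\bf SL_n}(\OS)$ without $p'$-torsion has infinite mod $p$ cohomology exactly in the degrees $i\geq|S|(n-1)$. Wortman left open whether such a subgroup can fail to be residually $p$-finite. It can, as we show in Section~\ref{s:ex}.

Some assumption on torsion is needed, because ${\bf SL_2}(\F_q[t])$ is perfect for $q\geq4$. In high degrees we can do without one.

\begin{theorem}\label{t:high}
There is an $i_0$, depending only on ${\bf G}(\OS)$, such that the following hold for every finite-index subgroup $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has no $p'$-torsion, then $\HH^i(\Gamma;Y)$ is infinite for all $i\geq i_0$ and all nonzero finite $\F_p\Gamma$-modules $Y$.
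\item[(b)] In any case, $\HH^i(\Gamma;\F_p)$ is infinite for all $i\geq i_0$ in some residue class modulo $p-1$.
\end{enumerate}
\end{theorem}

In particular, ${\bf G}(\OS)$ itself has infinite mod $p$ cohomology in infinitely many degrees. Wherever these theorems assert infiniteness, the proof also gives the exact order of growth: the homology in degree $i$ that is carried below height $n$ in the cusps has dimension comparable to $n^{i-k+r}$ (Proposition~\ref{p:main}).

We do not prove that (a)--(c) can be deleted from Theorem~\ref{t:main}. What remains open is the range $k\leq i<i_0$ when all three fail. For simply connected $\bf G$, this can happen only if $S$ meets a fixed finite set of places.

\subsection{Outline of the proof}
Bux--K\"ohl--Witzel exhaust $X$ by cocompact subcomplexes $X(t)$ whose relative homology lies in degree $k$. We cut a $k$-chain out of an apartment in general position, push it deep into a cusp, and multiply it by classes of degree $j$ in a finite unipotent group that fixes it. This gives relative classes of degree $k+j$.

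These classes are detected by a cochain supported on a single orbit of the unipotent radical. Summing the cochain over $\Gamma$ may cause cancellation, but only elements of the Levi quotient $\Lambda$ of the cusp group can be responsible. The hypotheses of the two theorems are used only to control those elements.

Finally we count. There are about $n^{r+j}$ relative classes below height $n$, while the obstructions to completing them to absolute cycles have total rank $O(n^{r+j-1})$.

\subsection{Sources of the ideas}
From \cite{W} we take the plan of evaluating invariant functionals on relative $k$-cycles for the filtration of \cite{BKW}, and the device of obtaining invariance from a fixed vector of a finite $p$-group. Cycles assembled from unipotent translates of sectors go back to \cite{BW}. Chambers in general position with respect to a fixed chamber are central to the work of Abramenko \cite{Ab}.

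\section{Preliminaries on a cusp and on the building}

From now on $\Gamma$ has finite index in ${\bf G}(\OS)$ and $Y$ is a nonzero finite $\F_p\Gamma$-module. As $\HH^i(\Gamma;Y^*)$ is dual to $\HH_i(\Gamma;Y)$, we may work with homology. Chains are cellular with coefficients in $\F_p$, and $z(c)$ is the coefficient of an oriented chamber $c$ in a chain $z$. Unadorned tensor products are over $\F_p$.

\subsection{The Levi quotient of a cusp group}
Let $\bf A$ be a maximal $K$-split torus, $\bf M$ its centralizer, and ${\bf J}={\bf U}{\bf M}$ a minimal $K$-parabolic subgroup with unipotent radical $\bf U$. The derived group of $\bf M$ is the semisimple anisotropic kernel. We write $G,J,U,M$ for the products over $v\in S$ of the groups of $K_v$-points.

Put $\Gamma_J=\Gamma\cap J$ and $\Gamma_U=\Gamma\cap U$, and let $\Lambda\cong\Gamma_J/\Gamma_U$ be the image of $\Gamma_J$ in ${\bf M}(K)$. The group $\Lambda$ is $S$-arithmetic, hence discrete in $M$.

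Let $\theta_1,\dots,\theta_r$ be the simple $K$-roots, and let $\bf V$ be the quotient of $\bf U$ by the $K$-root groups of height at least two. This is a vector group with a linear action $\rho$ of $\bf M$. We set $V={\bf V}(K)$.

Choose cocharacters $\mu_l$ of $\bf A$ and an integer $e>0$ with $\langle\theta_l,\mu_m\rangle=e\delta_{lm}$. Choose $\tau\in\OS$ with a pole at every place of $S$. For ${\bf n}\in\mathbb{Z}^r$ put $a_{\bf n}=\prod_l\mu_l(\tau)^{n_l}$.

\begin{lemma}\label{l:kernel}
Let $\bf R$ be a closed normal subgroup of ${\bf M}(\overline K)$. If the weights of $\bf V$ are trivial on the intersection of $\bf R$ with a maximal torus, then $\bf R$ is central in $\bf G$. In particular, the kernel of $\rho$ on ${\bf M}(\overline K)$ is the center of ${\bf G}(\overline K)$, a finite group of order prime to $p$.
\end{lemma}

\begin{proof}
Each absolute simple root outside $\bf M$ is a weight of $\bf V$. Join any other simple root to one of these by a shortest path in the Dynkin diagram. Summing along the path, with and without its first node, gives two weights of $\bf V$. So the weights generate the root lattice, and the intersection in question is central in $\bf G$.

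The identity component of $\bf R$ is therefore a reductive group without nontrivial tori, and is trivial. Being finite and normal, $\bf R$ is central in $\bf M$, so it lies in the maximal torus.
\end{proof}

\begin{lemma}\label{l:levi}
If $\Gamma$ has no $p'$-torsion, then neither does $\Lambda$. In cases {\rm(a)} and {\rm(b)} of Theorem~\ref{t:main}, $\Lambda$ is residually $p$-finite. In case {\rm(c)} it is torsion-free.
\end{lemma}

\begin{proof}
The first claim holds because $\Gamma_U$ has exponent a power of $p$. In case (b), $\bf M$ is a torus, so $\Lambda$ is finitely generated abelian and has no $p$-torsion either. It is thus free abelian.

For (c) we use a theorem of Gille \cite{G}: over a field with $[K:K^p]\leq p$, every unipotent rational element of a simply connected semisimple group lies in the unipotent radical of a $K$-parabolic subgroup. An element of order $p$ in ${\bf M}(K)$ would lie in the derived group, which is simply connected and anisotropic. So there is none.

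For (a), let $\gamma\in\Gamma_J$ have image $\lambda\in\Lambda$, and suppose that $\lambda$ dies in every finite $p$-quotient of $\Lambda$. Then in every finite $p$-quotient of $\Gamma_J$, the element $\gamma$ agrees with an element of $\Gamma_U$.

Let ${\bf Z}_l$ be the terms of the upper central series of ${\bf U}(\overline K)$. They are normalized by $\bf M$, so they are products of root groups \cite[14.4]{Bo}. They are also Galois stable. Hence they are split unipotent $K$-groups, and $\Gamma\cap{\bf Z}_l$ is Zariski dense in ${\bf Z}_l$.

For $x\in\Gamma\cap{\bf Z}_l$ and $u_i\in\Gamma_U$, the iterated commutator $[\gamma,x,u_1,\dots,u_{l-1}]$ dies in every finite $p$-quotient of $\Gamma_J$, so it is trivial. By density, $\lambda$ acts trivially on each ${\bf Z}_l/{\bf Z}_{l-1}$. Lemma~\ref{l:kernel} applies to the kernel of the action of $\bf M$ on these quotients. So $\lambda$ has finite order prime to $p$, and $\lambda=1$.
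\end{proof}

\subsection{Roots and stabilizers}
For $v\in S$ choose a maximal $K_v$-split torus ${\bf A}_v\geq{\bf A}$ and a minimal $K_v$-parabolic subgroup ${\bf B}_v$ with ${\bf A}_v\leq{\bf B}_v\leq{\bf J}$. These determine an apartment $\Sigma=\prod\Sigma_v$ of $X=\prod X_v$, a chamber $\mathfrak c^+$ at infinity, and its opposite $\mathfrak c^-$ in $\Sigma$. We take a special vertex $x_0$ as the origin of $\Sigma$, and put $W=\prod W_v$. Let $N\geq U$ be the product of the groups of $K_v$-points of the unipotent radicals of the ${\bf B}_v$.

Let $\Delta$ be the disjoint union of the sets $\Delta_v$ of simple $K_v$-roots. Write $\Delta=\Delta_0\sqcup\Delta_1$, where the roots in $\Delta_0$ vanish on $\bf A$ and those in $\Delta_1$ restrict to simple $K$-roots. Then $\Delta_0$ meets $\Delta_v$ exactly when the semisimple anisotropic kernel is $K_v$-isotropic.

We use the following facts of Bruhat--Tits theory \cite{T}. Here $N_\beta$ is the root group of a nondivisible positive root $\beta$, and a point or cell as a subscript indicates a stabilizer.
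\begin{itemize}
\item $\Sigma$ is a strict fundamental domain for $N$, and the resulting retraction $X\to\Sigma$ does not increase distances. We use it to orient all chambers.
\item For $x\in\Sigma$, the groups $N_x$ and $U_x$ are products of the groups $N_{\beta,x}$ that they contain. The group $N_{\beta,x}$ depends only on $\beta(x)$, increases with it, and shrinks to the identity as $\beta(x)\to-\infty$.
\item If a panel of $\Sigma$ lies in a wall of $\beta$, then its stabilizer in $N_\beta$ fixes the adjacent chamber of $\Sigma$ on which $\beta$ is larger, and is transitive on the other chambers containing the panel.
\end{itemize}

For $\beta\in\Delta$, let $\pi_\beta:N\to N_\beta$ be the homomorphism that kills the other root groups. Let $\bar\pi_\beta$ be its composite with the map to the vector space $N_\beta/N_{2\beta}$.

For $\alpha\in\Delta_1\cap\Delta_v$, the weights in $\alpha+\mathbb{Z}\Delta_0$ span an $M$-stable summand of ${\bf V}(K_v)$. A \emph{character of type $\alpha$} is a continuous homomorphism $U\to\F_p$ that factors through the projection to this summand. Conjugation by $J$ preserves types.

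\subsection{Busemann coordinates}
A $K_v$-character $\chi$ of $\bf J$ determines, up to a constant, a function on $X_v$ that is affine on $\Sigma_v$ and that increases by $\log|\chi(g)|_v$ under $g\in{\bf J}(K_v)$. It is a linear combination of Busemann functions. Together these functions form an $N$-invariant map $\tilde b$ from $X$ to a real vector space, with
$$\tilde b(gx)=\tilde b(x)+\kappa(g)\qquad(g\in J).$$
Here $\kappa$ is a homomorphism onto a lattice. The map $\tilde b$ is injective on
$$\Pi=\{x\in\Sigma\mid\beta(x)=0\text{ for all }\beta\in\Delta_0\}.$$

Restricting to $K$-characters and summing over $S$ gives a map $b$ from $X$ to $\mathfrak a=\Hom(X^*_K({\bf J}),\mathbb{R})$. We write $b(gx)=b(x)+b(g)$ for $g\in J$. By the product formula, $b$ is invariant under the group $U\Lambda$, which contains $\Gamma_J$. The vectors $b(a_{\bf n})$ form a lattice in $\mathfrak a$. Nothing in Sections~\ref{s:bkw} and~\ref{s:gp} depends on the additive constant in $b$, except for the values of other constants.

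Give $\mathfrak a$ the quotient inner product from $\Sigma$. It is invariant under the $K$-Weyl group, and $b$ is $1$-Lipschitz. Let $\Xi$ be the set of unit vectors in the open positive Weyl chamber, and put $\eta_\xi(x)=\langle\xi,b(x)\rangle$ for $\xi\in\Xi$.

For a maximal $K$-parabolic ${\bf P}\geq{\bf J}$, let $\chi_{\bf P}$ be the determinant of its action on the Lie algebra of its unipotent radical. These characters are positive multiples of the fundamental weights, so $\eta_\xi$ is a positive combination of the functions $\chi_{\bf P}\circ b$. On ${\bf A}_v$, each $\chi_{\bf P}$ is a sum of positive roots that includes the highest one. Therefore
\begin{equation}\label{e:pos}
\eta_\xi|_\Sigma={\rm const}+\sum_{\beta\in\Delta}c_\beta\,\beta\qquad\text{with all }c_\beta>0.
\end{equation}

\section{Review of Bux--K\"ohl--Witzel and a counting criterion}\label{s:bkw}

\subsection{The height function}
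Let $X^+(T)$ be the set of $x\in X$ with $\theta_l(b(x))\geq T$ for all $l$. We need the following form of Harder's reduction theory \cite{H} and of the Morse theory in \cite{BKW}.

\begin{theorem}\label{t:bkw}
There are a $\Gamma$-invariant function $h:X\to[0,\infty)$, constants $C,T_0,T_1$, and a finite set $\mathcal C\subset{\bf G}(K)$ with the following properties. Let $X(t)$ be the union of the closed cells on which $h\leq t$.
\begin{enumerate}
\item[(i)] Every $x\in X$ can be written as $\gamma gy$ with $\gamma\in\Gamma$, $g\in\mathcal C$, $y\in X^+(T_0)$, and $|h(x)-\|b(y)\||\leq C$.
\item[(ii)] On $X^+(T_1)$ we have $|h-\|b\||\leq C$. If $\gamma\in\Gamma$ and $\gamma X^+(T_1)$ meets $X^+(T_1)$, then $\gamma\in\Gamma_J$.
\item[(iii)] Each $X(t)$ is cocompact. For $1\leq t<t'$, the barycentric subdivision of $X(t')$ is built from that of $X(t)$ by adding one $\Gamma$-orbit of barycenters at a time. Each new barycenter cones off a subcomplex of its link whose reduced homology vanishes outside degree $k-1$.
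\end{enumerate}
\end{theorem}

We indicate the translation from \cite{BKW}; a summary of the definitions is in \cite[Section 2]{W}. For ${\bf P}\geq{\bf J}$, the Busemann functions of the reduction datum \cite[Theorem 1.9]{BKW} are the $\chi_{\bf P}\circ b$, up to positive factors and constants. So $\bf J$ \emph{reduces} $x$ when $b(x)$ lies in a certain translate of the closed Weyl chamber. In that case $h(x)$ is the distance from $x$, within an apartment, to a convex set at bounded Hausdorff distance from the set where all $\chi_{\bf P}\circ b\leq0$ \cite[Section 5]{BKW}. This distance is $\|b(x)\|$ up to a bounded error.

Every point is reduced by some minimal $K$-parabolic subgroup, and these fall into finitely many $\Gamma$-classes. This gives (i). By the definition of a reduction datum, a point of $X^+(T_1)$ is reduced by $\bf J$ alone if $T_1$ is large. This gives (ii). Part (iii) is the sphericity of descending links for the Morse function of \cite{BKW}, whose first coordinate at the barycenter of a cell is the maximum of $h$ on that cell.

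\begin{lemma}\label{l:size}
The complex $X(n)$ has $O(n^r)$ orbits of cells, and their stabilizers in $\Gamma$ have order $p^{O(n)}$. After enlarging $C$, we have $\eta_\xi\leq h+C$ on all of $X$, for all $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Write $x=\gamma gy$ as in (i), and let $J^1=\{g'\in J\mid b(g')=0\}$. Since $J$ acts cocompactly on $X$, the point $y$ is boundedly close to $g'a_{\bf n}x_0$, where $g'\in J^1$, all $n_l\geq0$, and $|{\bf n}|=O(h(x)+1)$.

By the compactness criterion \cite{H}, $g^{-1}\Gamma g\cap J$ is cocompact in $J^1$. After changing $\gamma$ we may thus take $g'$ in a fixed compact set. Then $a_{\bf n}^{-1}g'a_{\bf n}$ is bounded, so $x$ is boundedly close to $\gamma ga_{\bf n}x_0$. This counts the orbits.

Moving $y$ a distance $\|b(y)\|$ within an $N$-translate of $\Sigma$, we reach a point $y'$ with $b(y')=0$. By the same cocompactness, $gy'$ is boundedly close to $\Gamma x_0$. Hence ${\rm dist}(x,\Gamma x_0)\leq h(x)+O(1)$. Balls in $X$ grow at most exponentially and $\Gamma_{x_0}$ is finite, so the bound on stabilizers follows.

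As $\eta_\xi$ is $1$-Lipschitz, it remains to bound each $\chi_{\bf P}\circ b$ from above on $\Gamma x_0$. Let $e_{\bf P}$ span the top exterior power of the Lie algebra of the unipotent radical of $\bf P$. The Iwasawa decomposition gives
$$\chi_{\bf P}(b(\gamma x_0))=-\sum_{v\in S}\log\|\gamma^{-1}e_{\bf P}\|_v+O(1).$$
The vectors $\gamma^{-1}e_{\bf P}$ are nonzero and lie in one finitely generated $\OS$-module. By the product formula, the sum is bounded below.
\end{proof}

\subsection{Counting obstructions}
If $E$ is a finite group of order at most $p^m$, with $m\geq1$, and $Z$ is an $\F_pE$-module, then
\begin{equation}\label{e:finite}
\dim\HH_j(E;Z)\leq m^j\dim Z.
\end{equation}
To see this, pass to a Sylow $p$-subgroup and filter $Z$ by trivial modules. The spectral sequences of a central series bound the Poincar\'e series of the Sylow subgroup coefficientwise by $(1-x)^{-m}$.

For $1\leq t<t'\leq\infty$, with $X(\infty)=X$, put
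$$L(t,t')=\HH_k(X(t'),X(t);\F_p)\otimes Y.$$
By (iii), these pairs have homology only in degree $k$. So we have exact sequences $0\to L(t,t')\to L(t,t'')\to L(t',t'')\to0$, and equivariant homology \cite[VII.7]{Br} satisfies
$$\HH^\Gamma_{k+j}(X(t'),X(t);Y)=\HH_j(\Gamma;L(t,t')).$$
The left side vanishes for $j<0$. Since $\HH^\Gamma_*(X(1);Y)$ is finite in each degree, we recover the finiteness of $\HH_i(\Gamma;Y)$ for $i<k$.

For finite $t'$, the module $L(t,t')$ has a filtration with one quotient for each orbit of cells $\sigma$ in $X(t')$ but not in $X(t)$. That quotient is induced from a $\Gamma_\sigma$-module of bounded dimension. Shapiro's lemma, Lemma~\ref{l:size} and \eqref{e:finite} now show that for $1=t_0<\dots<t_m\leq n$,
\begin{equation}\label{e:morse}
\sum_{l=1}^m\dim\HH_j(\Gamma;L(t_{l-1},t_l))=O(n^{r+j}).
\end{equation}

\begin{lemma}\label{l:count}
Fix $j\geq0$. Suppose there are $D,\epsilon>0$ such that for all large $t$ the map
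$$\HH_j(\Gamma;L(t,t+D))\to\HH_j(\Gamma;L(t,\infty))$$
has rank at least $\epsilon t^{r+j-1}$. Then the image of $\HH^\Gamma_{k+j}(X(n);Y)$ in $\HH_{k+j}(\Gamma;Y)$ has dimension comparable to $n^{r+j}$.
\end{lemma}

\begin{proof}
Put $t_l=1+lD$ and $L_l=L(1,t_l)$. Let $B_l$ be the dimension of the image of $\HH_j(\Gamma;L_l)$ in $\HH_j(\Gamma;L(1,\infty))$. As $X(1)$ has finite equivariant homology in each degree, it suffices to show that $B_l$ is comparable to $l^{r+j}$. The upper bound is \eqref{e:morse}.

Let $o_l$ be the rank of the connecting map from $\HH_j(\Gamma;L_l/L_{l-1})$ to $\HH_{j-1}(\Gamma;L_{l-1})$. The long exact sequence gives
$$\dim\HH_{j-1}(\Gamma;L_l)\leq\dim\HH_{j-1}(\Gamma;L_{l-1})-o_l+\dim\HH_{j-1}(\Gamma;L_l/L_{l-1}).$$
Summing and using \eqref{e:morse}, we get $o_1+\dots+o_m=O(m^{r+j-1})$.

The image of $\HH_j(\Gamma;L_l)$ in $\HH_j(\Gamma;L_l/L_{l-1})$ has codimension $o_l$. So for large $l$, its image in $\HH_j(\Gamma;L(t_{l-1},\infty))$ has dimension at least $\epsilon t_{l-1}^{r+j-1}-o_l$. The latter map factors through $\HH_j(\Gamma;L(1,\infty))$ and kills $\HH_j(\Gamma;L_{l-1})$. Hence $B_l-B_{l-1}\geq\epsilon t_{l-1}^{r+j-1}-o_l$. Summing over $l$ gives the lower bound.
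\end{proof}

\section{Cochains on one unipotent orbit and apartments in general position}\label{s:gp}

\subsection{Definition of $\phi$}
A \emph{datum} $(c,\psi)$ consists of a chamber $c$ of $X$ and, for each $\alpha\in\Delta_1$, a character $\psi_\alpha$ of type $\alpha$ that is trivial on $U_c$. It defines the cochain
$$\phi(z)=\sum_{u\in U/U_c}z(uc)\prod_{\alpha\in\Delta_1}\psi_\alpha(u).$$
This makes sense for every $k$-chain $z$, finite or not, that contains only finitely many chambers of $Uc$.

\begin{lemma}\label{l:inv}
There is a point $x_c$ in the interior of $c$ with the following property. If $z$ is a finite $k$-chain and, for some $\xi\in\Xi$, we have $\eta_\xi<\eta_\xi(x_c)$ on the support of $\partial z$, then $\phi(uz)=\phi(z)$ for all $u\in U$.
\end{lemma}

\begin{proof}
Translating by $N$, we may assume $c\subset\Sigma$. For $\alpha_0\in\Delta_1$, consider the direction in $\Sigma$ along which $\alpha_0$ increases and all other simple roots are constant. Choose $x_c$ so that the rays from $x_c$ in these directions miss all cells of codimension two.

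The $\psi_\alpha$ are additive. So $\phi(uz)-\phi(z)$ is a linear combination of sums
$$\sum_{u'\in U/U_c}z(u'c)\chi(u'),\qquad\chi=\prod_{\alpha\in I}\psi_\alpha,\quad I\subsetneq\Delta_1.$$
Pick $\alpha_0\in\Delta_1$ outside $I$, and let $c=c_0,c_1,\dots$ be the chambers along the corresponding ray. The groups $U_{c_l}$ increase only in root groups of roots that involve $\alpha_0$. The $\psi_\alpha$ with $\alpha\in I$ vanish on those. We may therefore define
$$s_l=\sum_{u'\in U/U_{c_l}}z(u'c_l)\chi(u').$$

The panel between $c_l$ and $c_{l+1}$ lies in a wall of a root involving $\alpha_0$. So its stabilizer in $U$ is $U_{c_{l+1}}$, and the chambers containing it are $c_{l+1}$ and the $U_{c_{l+1}}$-translates of $c_l$. By \eqref{e:pos}, $\partial z$ vanishes on every $U$-translate of this panel. Hence $s_l=s_{l+1}$. Since $z$ is finite and $\eta_\xi\to\infty$ along the ray, $s_l=0$ for large $l$. So $s_0=0$.
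\end{proof}

\subsection{General position}
Let $g\in G$, and suppose that every chamber at infinity of $g\Sigma$ is opposite to $\mathfrak c^+$. Then $gw\mathfrak c^-=n_w\mathfrak c^-$ for unique elements $n_w\in N$, indexed by $w\in W$. If $s_\beta$ is the reflection in $\beta\in\Delta$, then
\begin{equation}\label{e:adj}
n_{ws_\beta}\in n_wN_\beta.
\end{equation}
Let $W^\beta$ be generated by the simple reflections other than $s_\beta$. By \eqref{e:adj}, $\bar\pi_\beta(n_w)$ depends only on the coset $wW^\beta$.

We say that $g\Sigma$ is \emph{in general position} if, in addition, for every $\beta\in\Delta$ the vectors $\bar\pi_\beta(n_w)$, $w\in W/W^\beta$, are linearly independent over $\F_p$.

\begin{lemma}\label{l:dense}
The set of $g$ with $g\Sigma$ in general position is dense in $G$.
\end{lemma}

\begin{proof}
Work at one place $v$. A proper Zariski closed subset of $\bf G$ is nowhere dense in ${\bf G}(K_v)$. Opposition is a nonempty Zariski open condition, and only finitely many linear relations have to be avoided. So it suffices to prove that the rational maps $f_w:g\mapsto\bar\pi_\beta(n_w)$, for $w\in W_v$ in distinct cosets of $W^\beta$, are linearly independent.

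The map $f_w$ is invariant under right translation by the maximal $K_v$-parabolic subgroup ${\bf P}_w$ that fixes the vertex of type $\beta$ of $w\mathfrak c^-$. It is nonconstant and ${\bf G}/{\bf P}_w$ is projective, so it has a pole along some prime divisor of $\bf G$. Every such divisor is stable under ${\bf P}_w$. Distinct cosets give distinct groups ${\bf P}_w$, and any two of these generate $\bf G$. So no divisor is a pole of two of the $f_w$.
\end{proof}

We regard an oriented apartment as a locally finite $k$-cycle.

\begin{lemma}\label{l:nonzero}
Let $\Sigma'=g\Sigma$ be in general position. Then each $\eta_\xi$ tends to $-\infty$ at infinity in $\Sigma'$, and there is a datum with $\phi(\Sigma')\neq0$.
\end{lemma}

\begin{proof}
Let $\Sigma^-\subset\Sigma$ be the sector where all simple roots are nonpositive. The apartment $\Sigma'$ is at finite Hausdorff distance from $\bigcup_wn_w\Sigma^-$. The first claim thus follows from \eqref{e:pos}.

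Next we show that, for a suitable orientation of $\Sigma'$,
\begin{equation}\label{e:sum}
\Sigma'=\sum_{w\in W}\sgn(w)\,n_w\Sigma.
\end{equation}
The only chamber at infinity of $n_w\Sigma$ that is opposite to $\mathfrak c^+$ is $n_w\mathfrak c^-$. So the two sides define cycles at infinity whose difference contains no chamber opposite to $\mathfrak c^+$. By the Solomon--Tits theorem, that difference is zero. Now let $x$ be an interior point of a chamber of $X$. The coefficient of that chamber in an apartment is the degree of the geodesic projection from the apartment's sphere at infinity to the unit tangent sphere at $x$. So the cycle at infinity determines all coefficients, and \eqref{e:sum} follows.

For $\alpha\in\Delta_1$, choose a continuous homomorphism $\psi_\alpha:N\to\F_p$, factoring through $\bar\pi_\alpha$, with $\psi_\alpha(n_w)=1$ for $w\in W^\alpha$ and $\psi_\alpha(n_w)=0$ otherwise. Its restriction to $U$ has type $\alpha$. Choose a chamber $c'$ so deep in $\Sigma^-$ that all $\psi_\alpha$ vanish on $N_{c'}$ and that, for $\beta\in\Delta_0$, the group $\bar\pi_\beta(N_{c'})$ contains no nonzero difference $\bar\pi_\beta(n_w)-\bar\pi_\beta(n_1)$.

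Write $n_1=u_1m_1$ with $u_1\in U$ and $m_1\in N\cap M$, and put $c=m_1c'$. The apartment $n_w\Sigma$ contains a chamber of $Uc$ exactly when $n_w\in Um_1N_{c'}$. It then contributes $\prod_\alpha\psi_\alpha(n_w)$ to $\phi$. A nonzero contribution forces $w\in W^\beta$ for every $\beta\in\Delta$, that is, $w=1$. So $\phi(\Sigma')=1$.
\end{proof}

\subsection{Definition of $F$}
Given a datum and an apartment $\Sigma'$ in general position, put
$$F(\lambda)=\phi(\lambda^{-1}\Sigma')\qquad(\lambda\in\Lambda).$$
A given chamber lies in $\lambda Uc$ for only finitely many $\lambda\in\Lambda$, because $J$ acts properly on $X$ and $\Lambda$ is discrete in $M$. Also $b$ is bounded on $U\Lambda c$, so $\Sigma'$ contains only finitely many chambers of $U\Lambda c$. Hence $F$ has finite support.

Let $\bar Y$ be the module of $\Gamma_U$-coinvariants of $Y$. It is a $\Lambda$-module, and it is nonzero because $\Gamma_U$ acts through a finite $p$-group. The next two sections prove the following criterion.

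\begin{proposition}\label{p:main}
Let $j\geq0$. Suppose that for some datum, some apartment in general position, and some normal subgroup $\Lambda'\unlhd\Lambda$ whose index is a power of $p$, the element
$$f=\sum_{\lambda\in\Lambda'}F(\lambda)\lambda^{-1}$$
acts as a nonzero operator on $\bar Y\otimes V^{\otimes j}$. Then the image of $\HH^\Gamma_{k+j}(X(n);Y)$ in $\HH_{k+j}(\Gamma;Y)$ has dimension comparable to $n^{r+j}$. In particular, $\HH_{k+j}(\Gamma;Y)$ is infinite.
\end{proposition}

\section{A functional invariant under the cusp group}

Assume the hypotheses of Proposition~\ref{p:main}. Normalize $b$ so that $b(x_c)=0$.

\subsection{Definition of $\mathcal V$}
The ring $K^{\otimes j}$ is reduced, and is finite and free over the domain $\F_p(\tau)^{\otimes j}$. It therefore embeds in a finite product of fields. Each of them is a finite extension of $\F_p(\tau_1,\dots,\tau_j)$, where the $\tau_i$ are the images of $\tau$ from the $j$ factors and are algebraically independent.

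The module $\bar Y\otimes V^{\otimes j}$ is free over $K^{\otimes j}$. So for one of these fields $\Omega$, the element $f$ is nonzero on
$$\mathcal W=\bar Y\otimes\mathcal V,\qquad\text{where }\mathcal V=V^{\otimes j}\otimes_{K^{\otimes j}}\Omega.$$
These are finite-dimensional $\Omega$-spaces. We let $U\Lambda$ act on them through $\Lambda$. If $j=0$, then $\Omega=\mathcal V=\F_p$.

\subsection{Definition of $\omega$}
For $\xi\in\Xi$ and $d\geq0$, let $\mathcal Z(\xi,d)$ be the $U\Lambda$-module of finite $k$-chains $z$ with $\eta_\xi<-d$ on the support of $\partial z$.

\begin{lemma}\label{l:omega}
Given $d'>0$, there are $d\geq0$, a nonempty open set $O$ with compact closure in $\Xi$, a finite $k$-chain $z$, and an $\Omega$-linear functional $\omega$ on $C_k(X)\otimes\mathcal W$ such that:
\begin{enumerate}
\item[(i)] $\omega$ is $U\Lambda$-invariant on $\mathcal Z(\xi,d)\otimes\mathcal W$ for every $\xi\in O$;
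\item[(ii)] $\omega$ vanishes on $z'\otimes\mathcal W$ if $z'$ contains no chamber of $U\Lambda c$;
\item[(iii)] $z\in\mathcal Z(\xi,d+d')$ for every $\xi\in O$, and $\omega$ is nonzero on $z\otimes\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\Lambda/\Lambda'$. Define $\Psi:C_k(X)\otimes\mathcal W\to\F_p[Q]\otimes\mathcal W$ by
$$\Psi(z\otimes{\bf w})=\sum_{\lambda\in\Lambda}\phi(\lambda^{-1}z)\;\lambda\Lambda'\otimes\lambda^{-1}{\bf w}.$$
Let $U\Lambda$ act on the target through left multiplication on $Q$, and trivially on $\mathcal W$. Then $\Psi$ is $\Lambda$-equivariant. By Lemma~\ref{l:inv}, it is $U$-invariant on each $\mathcal Z(\xi,d)\otimes\mathcal W$. So the image $\mathcal I(\xi,d)$ of that space is a finite-dimensional $\Omega Q$-module, and it decreases as $d$ grows.

This module is nonzero. Indeed, by Lemma~\ref{l:nonzero}, the part $z$ of $\Sigma'$ formed by the chambers that meet a large ball belongs to $\mathcal Z(\xi,d)$. The coefficient of the trivial coset in $\Psi(z\otimes{\bf w})$ is $f{\bf w}$.

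Among all pairs consisting of a nonempty open set $O_1\subseteq\Xi$ and a number $d\geq0$, choose one that minimizes $m=\max_{\xi\in O_1}\dim\mathcal I(\xi,d)$. By minimality there is $\xi_0\in O_1$ such that $\mathcal I=\mathcal I(\xi_0,d+d')$ has dimension $m$.

Choose finitely many chains $z_i\in\mathcal Z(\xi_0,d+d')$ such that the spaces $\Psi(z_i\otimes\mathcal W)$ span $\mathcal I$. They lie in $\mathcal Z(\xi,d+d')$ for all $\xi$ in a small neighborhood $O\subseteq O_1$ of $\xi_0$. For such $\xi$ we have $\mathcal I\subseteq\mathcal I(\xi,d)$, and equality holds by dimension.

Since $Q$ is a finite $p$-group, $\mathcal I$ has a nonzero $Q$-invariant functional. Extend it linearly to $\F_p[Q]\otimes\mathcal W$ and compose with $\Psi$ to obtain $\omega$. One of the $z_i$ serves as $z$.
\end{proof}

Choose $d'$ so large that every ball of diameter $d'-2C-2$ in $\mathfrak a$ contains some $b(a_{\bf n})$, and apply the lemma. Fix $y\in Y$, with image $\bar y\in\bar Y$, such that
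$$\ell=\omega(z\otimes\bar y\otimes\,\cdot\,)\in\mathcal V^*$$
is nonzero. Let $R$ be the maximum of $\|b\|$ on the support of $z$.

\section{Cycles and cocycles deep in the cusp}

\subsection{Translates of $z$}
Let $t$ be large. Choose a set $\mathcal A_t$ of elements $a=a_{\bf n}$ such that the vectors $b(a)$ are more than $R$ apart and satisfy
$$\xi_a:=\frac{b(a)}{\|b(a)\|}\in O,\qquad t+d+C<\|b(a)\|\leq t+d+d'-C-1.$$
By the choice of $d'$, we can arrange that $|\mathcal A_t|\geq\epsilon_1t^{r-1}$. Here and below, the $\epsilon_i$ are positive and independent of $t$. Since $O$ has compact closure in $\Xi$, the coordinates of each ${\bf n}$ are at least $2\epsilon_2t$. In particular, $az$ and $aU\Lambda c$ lie in $X^+(T_1)$.

For $x$ in the support of $z$, Theorem~\ref{t:bkw}(ii) gives
$$h(ax)\leq\|b(a)+b(x)\|+C\leq\|b(a)\|+\eta_{\xi_a}(x)+C+1$$
when $t$ is large. With $D=d+d'+R$, Lemma~\ref{l:omega}(iii) now shows that
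\begin{equation}\label{e:slab}
az\subset X(t+D)\qquad\text{and}\qquad\partial(az)\subset X(t).
\end{equation}
In the other direction, Lemma~\ref{l:size} gives
\begin{equation}\label{e:floor}
\eta_{\xi_a}\leq t+C-\|b(a)\|<-d\qquad\text{on }a^{-1}X(t).
\end{equation}

Let $E_a$ be the finite group of those elements of $\Gamma_U$ that fix the support of $az$ pointwise and act trivially on $Y$. By \eqref{e:slab}, $az\otimes y$ defines an $E_a$-invariant element of $L(t,t+D)$. It induces a map
$$\iota_a:\HH_j(E_a;\F_p)\to\HH_j(\Gamma;L(t,t+D)).$$

\subsection{Cocycles}
For $a\in\mathcal A_t$, define $\Theta_a:L(t,\infty)\to\Ind_{\Gamma_J}^\Gamma\mathcal V^*$ as follows. If $z'$ is a finite $k$-chain with boundary in $X(t)$ and $y'\in Y$, put
$$\Theta_a(z'\otimes y')=\sum_{\gamma\in\Gamma/\Gamma_J}\gamma\otimes\omega\big(a^{-1}\gamma^{-1}z'\otimes\overline{\gamma^{-1}y'}\otimes\,\cdot\,\big).$$

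We check that this is a well-defined map of $\Gamma$-modules. By \eqref{e:floor}, $a^{-1}\gamma^{-1}z'$ lies in $\mathcal Z(\xi_a,d)$. The element $a$ normalizes $U$ and centralizes $\Lambda$. So by Lemma~\ref{l:omega}(i), each term depends only on the coset of $\gamma$. By Lemma~\ref{l:omega}(ii), a nonzero term requires $z'$ to contain a chamber of $\gamma aU\Lambda c\subset\gamma X^+(T_1)$. The sets $\gamma X^+(T_1)$ are disjoint for distinct cosets, so the sum is finite. Finally, every chamber of $U\Lambda c$ contains a point where $b=0$. By \eqref{e:floor}, the sum therefore vanishes when $z'\subset X(t)$.

Take $a'\in\mathcal A_t$. Since $a'z\subset X^+(T_1)$, only the trivial coset contributes to $\Theta_a(a'z\otimes y)$. If $a'\neq a$, then $b$ does not vanish on the support of $a^{-1}a'z$. Thus
\begin{equation}\label{e:diag}
\Theta_a(az\otimes y)=1\otimes\ell,\qquad\Theta_a(a'z\otimes y)=0\quad(a'\neq a).
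\end{equation}

Write an element of $\Gamma_J$ as $um$, with $u\in{\bf U}(K)$ and $m\in{\bf M}(K)$, and send it to the image of $u$ in $V$. This is a $1$-cocycle. Its $j$th cup power gives a class $\zeta\in\HH^j(\Gamma_J;\mathcal V)$. Composing $\Theta_a$ with Shapiro's isomorphism and evaluation on $\zeta$, we obtain
$$\Phi_a:\HH_j(\Gamma;L(t,\infty))\to\HH_j(\Gamma_J;\mathcal V^*)\to\Omega.$$
By \eqref{e:diag}, $\Phi_a$ kills the classes coming from $\iota_{a'}$ for $a'\neq a$. On the classes coming from $\iota_a$, it is evaluation of $\ell\circ\zeta$ on $\HH_j(E_a;\F_p)$.

\begin{lemma}\label{l:tori}
For large $t$ and $a\in\mathcal A_t$, evaluation of $\ell\circ\zeta$ is a map $\HH_j(E_a;\F_p)\to\Omega$ of $\F_p$-rank at least $\epsilon_3t^j$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear, so let $j\geq1$. Let $\bar E$ be the image of $E_a$ in $V$. The restriction of $\zeta$ to $E_a$ is inflated from $\bar E$. By Lemma~\ref{l:size}, $|E_a|=p^{O(t)}$.

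In the spectral sequence of the extension $E_a\to\bar E$, the terms of total degree $j-1$ have dimension $O(t^{j-1})$, by \eqref{e:finite}. So the image of $\HH_j(E_a;\F_p)$ in $\HH_j(\bar E;\F_p)$ has codimension $O(t^{j-1})$. On a Pontryagin product of $v_1,\dots,v_j\in\bar E$, the class $\ell\circ\zeta$ takes, up to a fixed sign, the value
$${\rm Alt}(v_1,\dots,v_j)=\sum_{\sigma\in\mathfrak S_j}\sgn(\sigma)\,\ell(v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(j)}).$$
It is therefore enough to show that ${\rm Alt}$ has rank at least a constant multiple of $t^j$ on $\bigwedge^j\bar E$.

Take a faithful $K$-representation of $\bf G$ with a basis of $\bf A$-weight vectors. Let $\Gamma^*$ consist of the elements of ${\bf U}(K)$ whose matrix entries lie in $\OS$. This group is commensurable with $\Gamma_U$, and its image spans $V$ over $K$. Conjugation by $a_*=a_{(1,\dots,1)}$ maps it into itself and acts on $V$ as multiplication by $\tau^e$.

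Let $E^*$ be the pointwise stabilizer of the support of $az$ in $\Gamma^*$, and let $\bar E^*$ be its image in $V$. The group $E^*\cap E_a$ has bounded index in $E^*$. So replacing $\bar E$ by $\bar E^*$ raises the rank of ${\rm Alt}$ by at most $O(t^{j-1})$, and we may work with $\bar E^*$.

Choose $u_1,\dots,u_j\in\Gamma^*$ whose images $v_i$ satisfy $\ell(v_1\otimes\dots\otimes v_j)\neq0$. For $0\leq m\leq\epsilon_2t$, the elements $a^{-1}a_*^mu_ia_*^{-m}a$ tend uniformly to $1$ in $U$ as $t\to\infty$. Hence they eventually fix the support of $z$, and then $\tau^{em}v_i\in\bar E^*$. We have
$${\rm Alt}(\tau^{em_1}v_1,\dots,\tau^{em_j}v_j)=\sum_\sigma\ell_\sigma\,\tau_1^{em_{\sigma(1)}}\cdots\tau_j^{em_{\sigma(j)}},$$
with fixed coefficients $\ell_\sigma\in\Omega$ and $\ell_{\rm id}\neq0$.

Apply an $\F_p(\tau_1,\dots,\tau_j)$-linear functional on $\Omega$ that sends every $\ell_\sigma$ to a polynomial and does not kill $\ell_{\rm id}$. Let $m_0$ exceed the degrees of these polynomials. As $m_1<\dots<m_j$ run over multiples of $m_0$ in $[0,\epsilon_2t]$, we obtain nonzero polynomials with pairwise disjoint sets of monomials. They are linearly independent, and their number is comparable to $t^j$.
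\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}
The $\iota_a$ and the $\Phi_a$ together give a composite
\begin{multline*}
\bigoplus_{a\in\mathcal A_t}\HH_j(E_a;\F_p)\to\HH_j(\Gamma;L(t,t+D))\\
\to\HH_j(\Gamma;L(t,\infty))\to\bigoplus_{a\in\mathcal A_t}\Omega.
\end{multline*}
It is block diagonal, and by Lemma~\ref{l:tori} its rank is at least $\epsilon_1\epsilon_3t^{r+j-1}$. The middle map has at least this rank, so Lemma~\ref{l:count} applies. \qed

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:high}}

Finiteness below degree $k$ was noted in Section~\ref{s:bkw}. It remains to verify the hypothesis of Proposition~\ref{p:main}. By Lemmas~\ref{l:dense} and~\ref{l:nonzero}, we can always arrange that $F(1)\neq0$.

\subsection{Proof of Theorem~\ref{t:main} in cases (a) and (b)}
By Lemma~\ref{l:levi}, there is a normal subgroup $\Lambda'$ of $p$-power index that meets the finite support of $F$ only in $1$. Then $f$ is the nonzero scalar $F(1)$, and Proposition~\ref{p:main} applies for every $j\geq0$. \qed

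\subsection{Proof of Theorem~\ref{t:high}}
Use the same datum and apartment for all $\Gamma$, and take $\Lambda'=\Lambda$. The support of $F$ is contained in its support for $\Gamma={\bf G}(\OS)$. Let $s$ be the size of the latter, and put $i_0=k+s$.

Let $\Lambda_0$ be the group of $\lambda\in\Lambda$ for which $\rho(\lambda)$ is a scalar in $\F_p^\times$. By Lemma~\ref{l:kernel}, it is finite of order prime to $p$. For $j\geq s$, choose $j$ functionals $\End_K(V)\to\F_p$, each $\F_p$-linear and sending the identity to $1$, such that for every $\lambda\notin\Lambda_0$ in the support of $F$, one of them kills $\rho(\lambda^{-1})$.

The algebra $\End(\bar Y)\otimes\End_K(V)^{\otimes j}$ acts faithfully on $\bar Y\otimes V^{\otimes j}$. Contracting the image of $f$ in this algebra with our functionals leaves
$$\sum_{\lambda\in\Lambda_0}F(\lambda)\rho(\lambda)^{-j}\,\lambda^{-1}|_{\bar Y}.$$
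If $\Gamma$ has no $p'$-torsion, then $\Lambda_0=1$ and this is the nonzero scalar $F(1)$. That proves (a).

For (b), take $Y=\F_p$. The kernel of $\rho$ is central in $\bf G$, so it acts trivially on $X$, and $F$ is constant on its cosets. Up to a factor prime to $p$, the sum is thus a Fourier coefficient of a nonzero function on the subgroup $\rho(\Lambda_0)$ of $\F_p^\times$. It is nonzero for all $j$ in some residue class modulo $p-1$. \qed

\subsection{Large residue fields}
For case (c) we choose the apartment and the datum more carefully. In the next lemma, all objects belong to one factor $X_v$. Let $c^\pm$ be the chambers of $\Sigma_v$ at $x_0$ that point toward $\mathfrak c^\pm$. Let $W_1\leq W_v$ be generated by the reflections in $\Delta_1\cap\Delta_v$.

\begin{lemma}\label{l:random}
If $q_v\geq2|W_v|^2$, there is a nonempty open set of $g\in{\bf G}(K_v)$ that fix $x_0$ and satisfy the following.
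\begin{enumerate}
\item[(i)] Every $gwc^-$ is opposite to $c^+$ in the link of $x_0$.
\item[(ii)] If $gwc^-$ and $gw'c^-$ lie in one $U$-orbit, then $w'\in wW_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link is a finite spherical building of type $W_v$, with at least $q_v+1$ chambers on each panel. The parahoric subgroup at $x_0$ acts on it strongly transitively. Choose $g$ at random in this subgroup. Both conditions depend only on the action of $g$ on the link, so they are open.

The chambers opposite to $c^+$ are at least $q_v$ times as numerous as those at any other Weyl distance from $c^+$. So a random chamber fails to be opposite with probability less than $|W_v|/q_v$, and (i) fails with probability less than $|W_v|^2/q_v$.

The chambers opposite to $c^+$ are the $nc^-$ with $n\in N_{x_0}$. For $\beta\in\Delta_0\cap\Delta_v$, label $nc^-$ by the coset $\pi_\beta(n)N_{\beta,c^-}$. Two such chambers have the same label if they lie in one $U$-orbit, or if they share a panel of type other than $\beta$. Distinct ones that share a panel of type $\beta$ have different labels.

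If $w'\notin wW_1$, a minimal gallery from $wc^-$ to $w'c^-$ crosses a panel of some type $\beta\in\Delta_0$. Its image under $g$ is uniformly distributed among galleries of its type. Given the earlier steps, there are at least $q_v$ equally likely choices for the last step of type $\beta$, and at most one of them leads to the label of the initial chamber. So the probability that (i) holds while this pair violates (ii) is at most $1/q_v$. There are fewer than $|W_v|^2/2$ unordered pairs. The total probability of failure is thus less than $3|W_v|^2/(2q_v)<1$.
\end{proof}

Assume (c). By Lemma~\ref{l:dense}, we can choose $\Sigma'=g\Sigma$ in general position so that $g_v$ satisfies Lemma~\ref{l:random} whenever $\Delta_0$ meets $\Delta_v$.

Call a chamber \emph{good} if it belongs to a datum with $\phi(\Sigma')\neq0$. Good chambers exist, and they are $U$-translates of chambers of $\Sigma'$. Fix $\xi\in\Xi$. By Lemma~\ref{l:nonzero}, $\eta_\xi$ attains a maximum on the union of the closed good chambers.

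\begin{lemma}\label{l:top}
Every point $x$ at which this maximum is attained lies in $U\Pi$.
\end{lemma}

\begin{proof}
Let $(c,\psi)$ be a datum with $x\in c$ and $\phi(\Sigma')\neq0$. Up to sign, $\phi(\Sigma')$ is a product over $v\in S$. So we may work in one factor $X_v$, keeping the other factors of the datum fixed, and we drop $v$ from the notation. If $\Delta_0$ is empty in this factor, then $U\Pi$ is the whole factor. Assume that it is not.

Sectors at $x_0$ with opposite germs lie in a common apartment. So by Lemma~\ref{l:random}(i), the $n_w$ fix $x_0$, and $\Sigma'$ is the union of the sectors $n_w\Sigma^-$. Write $c=un_wc'$ and $x=un_wx'$, with $u\in U$ and $x'\in c'\subset\Sigma^-$.

Since $N_{c'}\leq N_{c^-}$, Lemma~\ref{l:random}(ii) and \eqref{e:adj} show that the chambers of $\Sigma'$ in $Uc$ are exactly the $n_{w'}c'$ with $w'\in wW_1$. Put $\nu_{w'}=n_w^{-1}n_{w'}$ and $\psi'_\alpha=\psi_\alpha(n_w\,\cdot\,n_w^{-1})$. The elements $\nu_{w'}$ lie in the group generated by the $N_\alpha$ with $\alpha\in\Delta_1$. Therefore
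$$\phi(\Sigma')=\pm\sum_{w'\in wW_1}\sgn(w')\prod_{\alpha\in\Delta_1}\big(\psi'_\alpha(\pi_\alpha(\nu_{w'}))-\psi_\alpha(u)\big).$$
The constants $\psi_\alpha(u)$ can be dropped. Indeed, on expanding the product, any term that lacks the variable factor for some $\alpha_0$ cancels under $w'\mapsto w's_{\alpha_0}$.

The value thus depends only on $w$ and on the restriction of each $\psi'_\alpha$ to $N_\alpha$. Let $c''\subset\Sigma^-$ be any chamber with $N_{\alpha,c''}=N_{\alpha,c'}$ for all $\alpha\in\Delta_1$. The characters $\psi'_\alpha\circ\pi_\alpha$ have type $\alpha$ and vanish on $U_{c''}$. Transporting them by $n_w$, we get a datum on $n_wc''$ with the same value up to sign. So $n_wc''$ is good.

Let $x''\in\Pi$ be the point with $\alpha(x'')=\alpha(x')$ for all $\alpha\in\Delta_1$. It lies in a chamber $c''$ as above. To find one, approximate $x'$ by interior points of $c'$, keep their $\Delta_1$-coordinates, and replace their $\Delta_0$-coordinates by small generic negative numbers. By \eqref{e:pos}, $\eta_\xi(x'')>\eta_\xi(x')$ unless $x'=x''$. Maximality therefore gives $x'\in\Pi$.

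Finally, $n_w\in U(N_{x_0}\cap M)$, and $N_{x_0}\cap M$ fixes $\Pi$ pointwise. So $x\in U\Pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main} in case (c)}
Choose a datum with $\phi(\Sigma')\neq0$ whose chamber $c$ contains a maximum point $x$. Suppose that $F(\lambda)\neq0$. Transporting the characters by $\lambda$ shows that $\lambda c$ is good. Also $\eta_\xi(\lambda x)=\eta_\xi(x)$. By Lemma~\ref{l:top}, both $x$ and $\lambda x$ lie in $U\Pi$.

If moreover $\kappa(\lambda)=0$, then $\lambda x\in Ux$, because $\tilde b$ is $U$-invariant and is injective on $\Pi$. The stabilizer of the orbit $Ux$ in $\Lambda$ is discrete and lies in the compact image of $J_x$ in $M$. It is therefore finite, and it is trivial by Lemma~\ref{l:levi}. So $\kappa(\lambda)\neq0$ for every $\lambda\neq1$ in the support of $F$.

Let $\Lambda'$ be the preimage in $\Lambda$ of the lattice $p^m\kappa(J)$. For large $m$ it meets the support of $F$ only in $1$. Then $f=F(1)\neq0$, and Proposition~\ref{p:main} applies for every $j\geq0$. \qed

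\section{Subgroups without $p'$-torsion that are not residually $p$-finite}\label{s:ex}

The following example shows that Theorem~\ref{t:main}(b) applies to groups that Theorem~\ref{t:w} does not reach, even in degree $k$.

\begin{proposition}
Let $n\geq2$ and $\OS=\F_q[t,t^{-1},(t^2-1)^{-1}]$. Then ${\bf SL_n}(\OS)$ has a finite-index subgroup that has no $p'$-torsion and is not residually nilpotent.
\end{proposition}

\begin{proof}
Choose a prime $l$ not dividing $|{\bf GL_n}(\F_q)|$. It is odd and different from $p$. Let $\mathfrak p\subset\OS$ be the prime ideal generated by an irreducible factor of $(t^l-1)/(t-1)$. Let $\Gamma$ be generated by the principal congruence subgroup $\Gamma(\mathfrak p)$ and by $\delta={\rm diag}(t,t^{-1},1,\dots,1)$.

The group $\Gamma(\mathfrak p)$ is residually $p$-finite, and it is normal of index $l$ in $\Gamma$. So if $\Gamma$ had $p'$-torsion, it would contain an element of order $l$. The characteristic polynomial of that element would have coefficients in $\F_q$. This would force $l$ to divide $q^m-1$ for some $m\leq n$, contrary to its choice.

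Elementary matrices satisfy $\delta e_{12}(x)\delta^{-1}e_{12}(x)^{-1}=e_{12}((t^2-1)x)$, and $t^2-1$ is a unit. Hence $e_{12}(\mathfrak p)$ lies in every term of the lower central series of $\Gamma$.
\end{proof}

\end{document}
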